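\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\left[0,+\infty\right[}
\newcommand{\RPP}{\left]0,+\infty\right[}
\newcommand{\scal}[2]{\langle #1\mid #2\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\argmin}{\operatorname*{argmin}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Alternating Minimization of Information Divergences:\\ An Exact Convergence Criterion}
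\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A standard way to minimize an information divergence with respect to both arguments is to update them in turn. For the Kullback-Leibler divergence, Csisz\'ar and Tusn\'ady proved in 1984 that this procedure reaches the minimum over any two convex sets. In this paper, we determine all the smooth $\varphi$-divergences for which their theorem holds. They are those for which $t\varphi''(t)$ is nonincreasing and $t^2\varphi''(t)$ is nondecreasing, and they include the Jeffreys, Hellinger, Jensen-Shannon, and $\mathrm{I}_\alpha$ divergences. For this class, the iterates converge under arbitrary convex penalties on each argument, at a rate $O(1/k)$ with no explicit dependence on the dimension. For every other divergence, we construct two convex sets of distributions on six letters for which the procedure converges to a non-optimal pair, although all the iterates are positive. For the Chi-square divergence, these sets may even intersect. We also solve the corresponding problem for the Petz quantum divergences: convergence for all convex sets holds only for the Umegaki relative entropy, its reverse, and their positive combinations. It also fails for the fidelity and for the sandwiched R\'enyi divergences.
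\end{abstract}

\section{Introduction}
Many computations in information theory amount to finding the closest pair of distributions in two convex sets, closeness being measured by a $\varphi$-divergence \cite{Csiszar63,AliSilvey}. The divergence is jointly convex, and it is usually much easier to minimize with respect to one argument than with respect to both. It is therefore natural to alternate between the two. However, a $\varphi$-divergence is not differentiable at points where a coordinate of both arguments vanishes, and optimal distributions often have zero entries. Convexity alone thus does not guarantee that alternation works.

\subsection{Kullback-Leibler divergence}
For the Kullback-Leibler (KL) divergence, the matter was settled by Csisz\'ar and Tusn\'ady \cite{CT84}, who proved convergence to the minimum for arbitrary convex sets. Their theorem covers the computation of channel capacity and rate-distortion functions \cite{Arimoto,Blahut}, the selection of log-optimal portfolios \cite{Cover}, and the Richardson-Lucy algorithm \cite{Richardson,Lucy}. It rests on an inequality called the five-point property, which also yields an $O(1/k)$ rate \cite{LegerAubin}.

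The KL divergence is also a Bregman distance, and the theorem has been extended in that direction, notably in \cite{BCN}. Other convergence rates for alternating minimization require the coupling term to have a Lipschitz gradient \cite{Beck}, which excludes $\varphi$-divergences.

\subsection{Other divergences}
Beyond the KL case, the available results concern particular divergences or particular sets. Eggermont and LaRiccia \cite{EL98} (see also \cite{ByrneLee}) studied analogues of the Richardson-Lucy algorithm for the Hellinger and Chi-square divergences, and proved convergence in the Hellinger case. Similar updates for the $\mathrm{I}_\alpha$ divergence are used in matrix factorization \cite{Cichocki}. When one argument is neither penalized nor constrained, alternating minimization reduces to the entropy-like proximal method \cite{IST94,Teboulle97}, whose iterates converge for kernels such that $1-1/t\le\varphi'(t)/\varphi''(1)\le\ln t$. In \cite{LegerAubin}, the five-point property is derived from nonnegative cross-curvature together with a convexity condition along special curves, and the curvature condition is verified for the Hellinger and Bures distances in \cite{LTV}. In the quantum setting, convergence is known for several structured problems involving the relative entropy \cite{Hayashi} or the Petz-R\'enyi divergence \cite{Burri}.

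The lack of a general guarantee is one of the motivations of El Gheche, Chierchia, and Pesquet \cite{ECP}. They avoid alternation by computing the proximity operators of six divergences with respect to both arguments. This leaves open a basic question: for which divergences can alternating minimization be trusted?

\subsection{Contributions}
We answer this question for all twice continuously differentiable generators $\varphi$ with $\varphi''>0$. Alternating minimization converges for all convex sets if and only if
\begin{equation}\tag{C}\label{C}
t\mapsto t\varphi''(t)\ \text{is nonincreasing}\quad\text{and}\quad t\mapsto t^2\varphi''(t)\ \text{is nondecreasing}
\end{equation}
(Theorem~\ref{t:main}). Under \eqref{C}, the sets may be replaced by arbitrary convex penalties, the iterates converge, and the errors are summable with an explicit bound. Among the six divergences of \cite{ECP}, four satisfy \eqref{C}. The Chi-square divergence and the R\'enyi divergence of order $\alpha>1$ do not.

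We then show that the quantum situation is much more rigid. Convergence for all convex sets forces the Hessian of the divergence to be the Bogoliubov-Kubo-Mori metric (Proposition~\ref{p:bkm}). This leads to a complete classification of the Petz divergences (Theorem~\ref{t:petz}), and to counterexamples with intersecting sets for all the usual quantum R\'enyi divergences of finite order $\alpha\neq1$ in their convexity range, except the log-Euclidean ones.

Several ideas are borrowed from earlier work. The use of a KL divergence as a Lyapunov function for another divergence appears in \cite{EL98,IST94,Teboulle97}. Here it is weighted by the curvature of $\varphi$ at the optimal ratios, and it is combined with a comparison of three consecutive half-steps. In the counterexamples, the trajectory is prescribed first and the problem is built around it, as in \cite{BoltePauwels}. The underlying mechanism, in which vanishing coordinates are misled by oscillating multipliers, is reminiscent of the failure of long-step affine scaling \cite{Mascarenhas}. Finally, the Bogoliubov-Kubo-Mori metric is already known to be singled out by dual flatness \cite{GS01}.

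\subsection{Organization}
Section~\ref{s:problem} states the optimization problem and the algorithm. Section~\ref{s:main} establishes the convergence criterion, and Section~\ref{s:examples} applies it to the usual divergences. Section~\ref{s:quantum} deals with quantum divergences, and Section~\ref{s:conclusion} concludes. Two proofs are given in the appendices.

\subsection{Notation}
We denote by $\Gamma_0(\RR^P)$ the class of proper lower semicontinuous convex functions on $\RR^P$, by $\dom f$ the domain of such a function, and by $\partial f$ its subdifferential. The scalar product is $\scal{\cdot}{\cdot}$, and $\scal{X}{Y}=\tr(XY)$ for Hermitian matrices. A vector $p=(p^{(i)})_{1\le i\le P}$ is \emph{positive} if it belongs to $\RPP^P$. Products, quotients, and real functions of vectors are taken componentwise. The partial gradients of a function of two arguments are $\nabla_1$ and $\nabla_2$. For a differentiable function $f$ on $\RPP$, we set $B_f(x,y)=f(x)-f(y)-f'(y)(x-y)$.

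\section{Problem formulation}\label{s:problem}
We consider the following problem, where $D$ is a $\varphi$-divergence.

\begin{problem}\label{pb}
Let $g$ and $h$ be functions in $\Gamma_0(\RR^P)$ whose domains each contain a positive vector. We want to
\begin{equation}
\underset{(p,q)\in\RR^P\times\RR^P}{\text{minimize}}\quad F(p,q)=g(p)+h(q)+D(p,q).
\end{equation}
It is assumed that a solution exists, and the minimum is denoted by $F^\star$.
\end{problem}

The setting of \cite{CT84} corresponds to the case when $g$ and $h$ are the indicator functions of two convex sets $C_1$ and $C_2$ of probability vectors.

\subsection{Considered class of divergences}
Throughout the paper, $\varphi\colon\RPP\to\RR$ is twice continuously differentiable, $\varphi''>0$, and $\varphi(1)=\varphi'(1)=0$. The last condition is only a normalization, since an affine term in $\varphi$ can be moved into $g$ and $h$. We set
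\begin{equation}
D(p,q)=\sum_{i=1}^P\Phi(p^{(i)},q^{(i)}),
\end{equation}
where $\Phi(p,q)=q\varphi(p/q)$ on $\RPP^2$. The function $\Phi$ is extended to $\RP^2$ by lower semicontinuity, and by $+\infty$ elsewhere. It is convex and positively homogeneous. Define
\begin{equation}
u(t)=\varphi'(t),\qquad v(t)=\varphi(t)-t\varphi'(t),\qquad m(t)=t^2\varphi''(t),\qquad\kappa=\varphi''(1).
\end{equation}
Then $\nabla\Phi(p,q)=(u(p/q),v(p/q))$ on $\RPP^2$, and
\begin{equation}\label{e:uv}
u'(t)=m(t)/t^2,\qquad v'(t)=-m(t)/t.
\end{equation}
Condition \eqref{C} says that $m$ is nondecreasing and $m(t)/t$ is nonincreasing. By \eqref{e:uv}, it is equivalent to the concavity of both $u\circ\exp$ and $v\circ\exp$.

For $\rho>0$, the gap between $\Phi$ and its tangent plane along the ray $p=\rho q$ is
\begin{equation}
\Delta_\rho(p,q)=\Phi(p,q)-u(\rho)p-v(\rho)q.
\end{equation}
By strict convexity of $\varphi$, it is nonnegative on $\RP^2$ and vanishes only if $p=\rho q$. With $\chi(x)=x\varphi(1/x)$, we have $\chi'(x)=v(1/x)$, $\chi''(x)=m(1/x)/x$, and
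\begin{equation}\label{e:breg}
\big(\forall(p,q)\in\RPP^2\big)\qquad\Delta_\rho(p,q)=q\,B_\varphi(p/q,\rho)=p\,B_\chi(q/p,1/\rho).
\end{equation}

\subsection{Alternating minimization}
Starting from a positive vector $q_0\in\dom h$, the algorithm reads
\begin{equation}\label{AM}
\begin{array}{l}
\text{For }k=1,2,\ldots\\[0.2em]
\left\lfloor
\begin{array}{l}
p_k\in\argmin_{p}\;g(p)+D(p,q_{k-1})\\[0.2em]
q_k\in\argmin_{q}\;h(q)+D(p_k,q).
\end{array}\right.
\end{array}
\end{equation}
The errors are
\begin{equation}
\EE_0=F(p_1,q_0)-F^\star\qquad\text{and}\qquad(\forall k\ge1)\quad\EE_k=F(p_k,q_k)-F^\star.
\end{equation}
They form a nonincreasing sequence.

For some divergences, an iterate may hit the boundary of the orthant, and the algorithm can then be blocked for a trivial reason. We will not rely on this phenomenon: all our counterexamples have positive iterates.

\section{Main result}\label{s:main}

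\subsection{Sufficiency of the criterion}
For positive numbers $\rho$, $p$, and $q$, we split $\Delta_\rho$ as $\Psi_\rho+\Gamma_\rho$, where
\begin{align}
\Psi_\rho(p,q)&=p\big(u(p/q)-u(\rho)\big)-m(\rho)(p/\rho-q),\label{e:Psi}\\
\Gamma_\rho(p,q)&=q\big(v(p/q)-v(\rho)\big)+m(\rho)(p/\rho-q).\label{e:Gamma}
\end{align}
We further write $\Psi_\rho=\Psi_\rho^++\Psi_\rho^-$, where $\Psi^+_\rho(p,q)=\Psi_\rho(p,q)$ if $p/q\ge\rho$ and $\Psi^+_\rho(p,q)=0$ otherwise. When $\rho$, $p$, and $q$ are vectors, all these symbols denote sums over the components.

\begin{lemma}\label{l:split}
Assume \eqref{C}. Let $\rho$, $p$, $q$ be positive numbers and set $t=p/q$.
\begin{enumerate}
\item[(i)] We have
\begin{equation}\label{e:tangent}
u(t)-u(\rho)\le\frac{m(\rho)}{\rho}\ln\frac t\rho,\qquad v(t)-v(\rho)\le-m(\rho)\ln\frac t\rho.
\end{equation}
In particular, $u(t)\to-\infty$ as $t\to0$, and $v(t)\to-\infty$ as $t\to+\infty$.
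\item[(ii)] $\Psi_\rho(p,q)\ge0$ and $\Gamma_\rho(p,q)\ge0$.
\item[(iii)] For fixed $p$, both quantities are nondecreasing functions of $t$ on $[\rho,+\infty[$. For fixed $q$, both are nonincreasing functions of $t$ on $]0,\rho]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequalities \eqref{e:tangent} are the tangent inequalities at $\ln\rho$ for the concave functions $u\circ\exp$ and $v\circ\exp$. The functions $\psi(\tau)=m(\tau)-m(\rho)$ and $\gamma(\tau)=m(\rho)/\rho-m(\tau)/\tau$ are nondecreasing and vanish at $\rho$. By \eqref{e:uv},
\[
\Psi_\rho(p,q)=p\int_\rho^t\frac{\psi(\tau)}{\tau^2}\,d\tau,\qquad\Gamma_\rho(p,q)=q\int_\rho^t\gamma(\tau)\,d\tau.
\]
This proves (ii), as well as (iii) for $\Psi_\rho$ with $p$ fixed and for $\Gamma_\rho$ with $q$ fixed.

If $p$ is fixed and $t\ge\rho$, the derivative of $\Gamma_\rho$ in $t$ is $pt^{-2}\big(t\gamma(t)-\int_\rho^t\gamma\big)\ge0$. If $q$ is fixed and $t\le\rho$, the derivative of $\Psi_\rho$ in $t$ is
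\[
q\Big(\frac{\psi(t)}{t}-\int_t^\rho\frac{\psi(\tau)}{\tau^2}\,d\tau\Big)\le q\,\frac{\psi(t)}{\rho}\le0.\qedhere
\]
\end{proof}

The update of $p$ will control $\Psi_\rho(p_k,q_{k-1})$, and the update of $q$ will control $\Gamma_\rho(p_k,q_k)$. These two pieces of the error are evaluated at different points. The next lemma reassembles them by looking one half-step backward or one half-step forward, depending on the coordinate.

\begin{lemma}\label{l:compare}
Assume \eqref{C}. Let $\rho$, $p$, $p^+$, $q^-$, $q$ be positive numbers, and set $s=p/q$ and $r^+=p^+/q$. Then
\begin{equation}\label{e:compare}
\tfrac12\Delta_\rho(p,q)\le\Gamma_\rho(p,q)+\Psi^+_\rho(p,q^-)+\Psi^-_\rho(p^+,q)+\Delta_s(p,q^-)+\Delta_{r^+}(p,q).
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{a:compare}.
\end{proof}

We now attach an optimal ratio to each coordinate, including those where the solutions vanish.

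\begin{lemma}\label{l:rho}
Assume \eqref{C}. There exists a positive vector $\rho$ such that every solution $(p^\star,q^\star)$ to Problem~\ref{pb} has the following properties. First, $p^\star=\rho q^\star$. Second, the functions
\[
\tilde g(p)=g(p)-g(p^\star)+\scal{u(\rho)}{p-p^\star},\qquad\tilde h(q)=h(q)-h(q^\star)+\scal{v(\rho)}{q-q^\star}
\]
are nonnegative on $\RP^P$. Third, on $\RP^P\times\RP^P$,
\begin{equation}\label{e:gap}
F(p,q)-F^\star=\tilde g(p)+\tilde h(q)+\Delta_\rho(p,q).
\end{equation}
\end{lemma}
\begin{proof}
Fix one solution. The interior of $\dom D$ meets $\dom g\times\dom h$, so the subdifferential sum rule \cite[Theorem~23.8]{Rockafellar} provides $(\bar u,\bar v)\in\partial D(p^\star,q^\star)$ with $-\bar u\in\partial g(p^\star)$ and $-\bar v\in\partial h(q^\star)$.

Consider one coordinate and drop its index. By homogeneity, $\Phi(p,q)\ge\bar up+\bar vq$ everywhere, with equality at $(p^\star,q^\star)$. In particular, $\bar v\le\varphi(t)-\bar ut$ for every $t>0$. If we had $\bar u\ge u(t)$ for every $t$, we would get $\bar v\le v(t)$ for every $t$, which contradicts Lemma~\ref{l:split}(i). Since $u$ tends to $-\infty$ at $0$, there is thus $\rho>0$ such that $u(\rho)=\bar u$, and then $\bar v\le v(\rho)$. The equality at $(p^\star,q^\star)$ reads
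\[
\Delta_\rho(p^\star,q^\star)+(v(\rho)-\bar v)q^\star=0.
\]
Both terms are nonnegative, hence both vanish.

Returning to vectors, we obtain $p^\star=\rho q^\star$, the identity \eqref{e:gap}, $\tilde g\ge0$, and $\tilde h(q)\ge\scal{v(\rho)-\bar v}{q}\ge0$ on $\RP^P$. At any other solution, the three terms in \eqref{e:gap} vanish. That solution therefore has the same ratios, and it defines the same functions $\tilde g$ and $\tilde h$.
\end{proof}

Given a solution, we introduce the weighted KL divergence
\begin{equation}\label{e:K}
\KK(q)=\sum_{i=1}^Pm(\rho^{(i)})\Big(q^{\star(i)}\ln\frac{q^{\star(i)}}{q^{(i)}}-q^{\star(i)}+q^{(i)}\Big)\ge0,
\end{equation}
with the convention $0\ln0=0$.

\begin{proposition}\label{p:conv}
Assume \eqref{C}. The iterates \eqref{AM} exist, are unique, and are positive. The sequence $(p_k,q_k)_{k\ge1}$ converges to a solution to Problem~\ref{pb}. For every solution $(p^\star,q^\star)$,
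\begin{equation}\label{e:rate}
\sum_{k=1}^{+\infty}\EE_k\le2\KK(q_0)+2\EE_0.
\end{equation}
Consequently, $\EE_k\le2(\KK(q_0)+\EE_0)/k$ for every $k\ge1$, and $k\EE_k\to0$.
\end{proposition}
\begin{proof}
\emph{Existence of the iterates.} Let $q$ be positive. Up to a constant, $g+D(\cdot,q)$ is equal on $\RP^P$ to $\tilde g+\Delta_\rho(\cdot,q)$. This function is proper, lower semicontinuous, strictly convex, and coercive, so it has a unique minimizer. By the sum rule, $D(\cdot,q)$ has a subgradient at this point. Since $u$ tends to $-\infty$ at $0$, the minimizer is positive. The update of $q$ is handled in the same way, because $\chi'(x)=v(1/x)$ tends to $-\infty$ at $0$. With $r_k=p_k/q_{k-1}$ and $s_k=p_k/q_k$, the optimality conditions are
\begin{equation}\label{e:opt}
-u(r_k)\in\partial g(p_k),\qquad-v(s_k)\in\partial h(q_k).
\end{equation}

\emph{Decrease of $\KK$.} Set $c=m(\rho)$. Using \eqref{e:opt}, then \eqref{e:tangent} with $p^\star=\rho q^\star$, and then \eqref{e:Psi}, we get
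\begin{align*}
\tilde g(p_k)&\le\scal{u(r_k)-u(\rho)}{p^\star-p_k}\\
&\le\scal{cq^\star}{\ln(r_k/\rho)}-\Psi_\rho(p_k,q_{k-1})-\scal{c}{p_k/\rho-q_{k-1}}.
\end{align*}
In view of \eqref{e:K}, this is
\begin{equation}\label{e:F1}
\tilde g(p_k)+\Psi_\rho(p_k,q_{k-1})\le\KK(q_{k-1})-\KK(p_k/\rho).
\end{equation}
Likewise, \eqref{e:Gamma} gives
\begin{align*}
\tilde h(q_k)&\le\scal{v(s_k)-v(\rho)}{q^\star-q_k}\\
&\le-\scal{cq^\star}{\ln(s_k/\rho)}-\Gamma_\rho(p_k,q_k)+\scal{c}{p_k/\rho-q_k},
\end{align*}
that is,
\begin{equation}\label{e:F2}
\tilde h(q_k)+\Gamma_\rho(p_k,q_k)\le\KK(p_k/\rho)-\KK(q_k).
\end{equation}
All the terms on the left are nonnegative, and summation yields
\begin{equation}\label{e:sum}
\sum_{k\ge1}\big(\tilde g(p_k)+\tilde h(q_k)+\Psi_\rho(p_k,q_{k-1})+\Gamma_\rho(p_k,q_k)\big)\le\KK(q_0).
\end{equation}

\emph{Rate.} It also follows from \eqref{e:opt} that
\begin{align*}
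F(p_k,q_{k-1})-F(p_k,q_k)&\ge D(p_k,q_{k-1})-D(p_k,q_k)-\scal{v(s_k)}{q_{k-1}-q_k}\\
&=\Delta_{s_k}(p_k,q_{k-1}),\\
F(p_k,q_k)-F(p_{k+1},q_k)&\ge D(p_k,q_k)-D(p_{k+1},q_k)-\scal{u(r_{k+1})}{p_k-p_{k+1}}\\
&=\Delta_{r_{k+1}}(p_k,q_k).
\end{align*}
We apply Lemma~\ref{l:compare} to each coordinate and use \eqref{e:gap} to obtain
\begin{align*}
\EE_k\le{}&\tilde g(p_k)+\tilde h(q_k)+2\Gamma_\rho(p_k,q_k)+2\Psi^+_\rho(p_k,q_{k-1})+2\Psi^-_\rho(p_{k+1},q_k)\\
&+2\big(F(p_k,q_{k-1})-F(p_{k+1},q_k)\big).
\end{align*}
When we sum over $k\ge1$, the first line contributes at most $2\KK(q_0)$ by \eqref{e:sum}, and the second at most $2\EE_0$. This proves \eqref{e:rate}. The last assertion follows because $(\EE_k)_k$ is nonincreasing.

\emph{Convergence of the iterates.} By \eqref{e:F1} and \eqref{e:F2}, the sequence
\[
\KK(q_0),\ \KK(p_1/\rho),\ \KK(q_1),\ \KK(p_2/\rho),\ \ldots
\]
is nonincreasing. Hence $(p_k,q_k)_k$ is bounded. It has a cluster point, which is a solution since $F$ is lower semicontinuous and $\EE_k\to0$. Take this solution as $(p^\star,q^\star)$ in \eqref{e:K}. The above sequence then tends to $0$ along a subsequence, and therefore tends to $0$. It follows that $q_k\to q^\star$ and $p_k/\rho\to q^\star$.
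\end{proof}

For probability vectors, the unknown weights can be removed from the bound.

\begin{corollary}\label{c:simplex}
Assume \eqref{C}, and suppose that $\dom g$ and $\dom h$ consist of probability vectors. If all the entries of $q_0$ are at least $\delta>0$, then
\begin{equation}
(\forall k\ge1)\qquad\EE_k\le\frac{4\kappa\ln(1/\delta)+8\kappa+18\EE_0}{k}.
\end{equation}
\end{corollary}
\begin{proof}
Condition \eqref{C} gives $m(t)\le\kappa(1+t)$ and $m(2t)\le2m(t)$. The first inequality shows that $\scal{m(\rho)}{q^\star}\le2\kappa$. Next, for positive numbers $\rho$, $p$, $q$,
\[
m(\rho)q\le2\kappa(p+q)+8\Delta_\rho(p,q).
\]
Indeed, let $t=p/q$. If $t\ge\rho/2$, then $m(\rho)\le2m(t)\le2\kappa(1+t)$. Otherwise, since $\varphi''$ is nonincreasing, $B_\varphi(t,\rho)\ge\varphi''(\rho)(\rho-t)^2/2\ge m(\rho)/8$.

Applying this to the coordinates of $(p_1,q_0)$ and using \eqref{e:gap}, we get $\scal{m(\rho)}{q_0}\le4\kappa+8\EE_0$. Thus $\KK(q_0)\le2\kappa\ln(1/\delta)+4\kappa+8\EE_0$, and \eqref{e:rate} applies.
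\end{proof}

\begin{remark}
The order $1/k$ cannot be improved uniformly. Take $P=1$, $g(p)=\varepsilon p$, $h=0$, and $q_0=1$. Then $p_k=q_k=r^k$, where $u(r)=-\varepsilon$, and $\EE_k=\varepsilon r^k$. For $\varepsilon=1/k$, we get $k\EE_k\to e^{-1/\kappa}$, while the right-hand side of \eqref{e:rate} remains bounded.
\end{remark}

\subsection{Necessity of the criterion}\label{s:nec}
We describe the construction in a form that also covers matrices. Let $E$ be either $\RR$ or the space of Hermitian matrices of a given size, and let $E_{++}$ be its cone of positive (definite) elements. Let $d\colon E_{++}^2\to\RR$ be convex, positively homogeneous, and continuously differentiable. In this section, we only need $E=\RR$ and $d=\Phi$.

A \emph{loop} of length $T$ is a $T$-periodic sequence $(X_k,Y_k)_{k\in\mathbb Z}$ in $E_{++}^2$. Its mean gradients are
\begin{equation}
\overline G=\frac1T\sum_{k=1}^T\nabla_1d(X_k,Y_{k-1}),\qquad\overline H=\frac1T\sum_{k=1}^T\nabla_2d(X_k,Y_k).
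\end{equation}
The loop is \emph{obstructing} at $(U,V)\in E_{++}^2$ if
\begin{equation}\label{e:obstruct}
\scal{\overline G}{U}+\scal{\overline H}{V}>d(U,V).
\end{equation}
If both gradients were evaluated at the same points, \eqref{e:obstruct} would be impossible by convexity and homogeneity. An obstructing loop thus exploits the lag between the two updates.

An element of $\RR^4\times E^T$ is called a \emph{state} if its components are nonnegative (semidefinite) and their traces sum to one. It is called positive if all its components are positive (definite). Let $\DD$ be the divergence on this space obtained by summing $\Phi$ over the four scalar components and $d$ over the $T$ remaining ones, extended by lower semicontinuity.

\begin{proposition}\label{p:loop}
Suppose that a loop of length $T$ is obstructing at $(U,V)$. Then there exist compact convex sets $C_1$ and $C_2$ of states in $\RR^4\times E^T$, and a positive state $q_0\in C_2$, with the following property. For every initial state close enough to $q_0$, the alternating minimization of $\DD$ over $C_1\times C_2$ generates the same uniquely defined sequence $(p_k,q_k)_{k\ge1}$ of positive states. This sequence converges, and
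\[
\lim_{k\to+\infty}\DD(p_k,q_k)>\min_{C_1\times C_2}\DD.
\]
If $U=V$ and $d(U,U)=0$, the sets can be chosen so that $C_1\cap C_2\neq\varnothing$.
\end{proposition}
\begin{proof}
See Appendix~\ref{a:loop}.
\end{proof}

We can now state the characterization.

\begin{theorem}\label{t:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] The function $\varphi$ satisfies \eqref{C}.
\item[(ii)] For every $P$, every instance of Problem~\ref{pb}, and every positive $q_0\in\dom h$, the iterates \eqref{AM} are well defined, they converge to a solution, and $\sum_k\EE_k<+\infty$.
\item[(iii)] For all compact convex sets $C_1$ and $C_2$ of probability vectors in $\RR^6$, every positive sequence generated by alternating minimization satisfies $D(p_k,q_k)\to\min_{C_1\times C_2}D$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{p:conv} shows that (i) implies (ii), and (ii) clearly implies (iii).

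Suppose that (i) fails. Then $u\circ\exp$ or $v\circ\exp$ is not concave. Being continuous, it is not midpoint concave. Hence there exist $\rho>0$ and $t>0$ such that
\begin{equation}\label{e:mid}
u(\rho t)+u(\rho/t)>2u(\rho)\qquad\text{or}\qquad v(\rho t)+v(\rho/t)>2v(\rho).
\end{equation}
Let $Y_k$ take the values $1$ and $t$ alternately. In the first case, set $X_k=\rho Y_k$, so that $\overline G>u(\rho)$ and $\overline H=v(\rho)$. In the second case, set $X_k=\rho Y_{k-1}$, so that $\overline G=u(\rho)$ and $\overline H>v(\rho)$. In both cases,
\[
\rho\overline G+\overline H>\rho u(\rho)+v(\rho)=\Phi(\rho,1).
\]
This loop of length $2$ is obstructing at $(\rho,1)$, and Proposition~\ref{p:loop} shows that (iii) fails.
\end{proof}

\section{Examples}\label{s:examples}
Table~\ref{tab} applies the criterion to the usual divergences.

\begin{table}[ht]
\centering
\caption{Convergence of alternating minimization for all convex sets.}\label{tab}
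\medskip
\begin{tabular}{lllc}
\toprule
Divergence&$\varphi(t)$&$m(t)$&Condition \eqref{C}\\
\midrule
Kullback-Leibler&$t\ln t-t+1$&$t$&yes\\
Reverse KL&$t-1-\ln t$&$1$&yes\\
Jeffreys&$(t-1)\ln t$&$1+t$&yes\\
Hellinger&$(\sqrt t-1)^2$&$\sqrt t/2$&yes\\
$\mathrm I_\alpha$, $0<\alpha<1$&$1-\alpha+\alpha t-t^\alpha$&$\alpha(1-\alpha)t^\alpha$&yes\\
Jensen-Shannon&$t\ln t-(1+t)\ln\frac{1+t}2$&$t/(1+t)$&yes\\
Chi-square&$(t-1)^2$&$2t^2$&no\\
R\'enyi, $\alpha>1$&$t^\alpha-\alpha t+\alpha-1$&$\alpha(\alpha-1)t^\alpha$&no\\
Triangular&$(t-1)^2/(t+1)$&$8t^2/(1+t)^3$&no\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Jeffreys, Hellinger, Jensen-Shannon, and $\mathrm I_\alpha$ divergences}
Proposition~\ref{p:conv} applies to all these divergences, and to their positive combinations. We give two consequences.

\begin{example}
Let $z$ be a positive vector, and let $A=(a_{ij})$ be a nonnegative matrix with no zero row or column. To minimize $D(z,Ax)$ over $x\ge0$, we use variables indexed by the pairs $(i,j)$ such that $a_{ij}>0$. Let $C_1$ be the set of nonnegative arrays with row sums $z^{(i)}$, and let $C_2$ be the set of arrays $(a_{ij}x^{(j)})$ with $x\ge0$. By Jensen's inequality, the minimum of the divergence over $C_1$ is $D(z,Ax)$. For positive $x$, it is attained at the array with entries $z^{(i)}a_{ij}x^{(j)}/(Ax)^{(i)}$. Algorithm \eqref{AM} therefore multiplies each $x^{(j)}$ by the solution $\theta_j$ to
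\[
\sum_ia_{ij}\,v\Big(\frac{z^{(i)}}{\theta_j(Ax)^{(i)}}\Big)=0.
\]
This is the Richardson-Lucy algorithm in the KL case, the algorithm of \cite{EL98} in the Hellinger case, and the update of \cite{Cichocki} in the $\mathrm I_\alpha$ case. For every $\varphi$ satisfying \eqref{C} and every positive starting point, the iterates converge to a minimizer, with an error $o(1/k)$.
\end{example}

\begin{example}
The selectivity estimation problem of \cite{ECP} consists of minimizing $D(Ax,y)+R(x)$, where $R$ is an entropy penalty restricted to the simplex, $A$ is a binary matrix, and $y$ lies in a ball centered at a nonnegative vector. If $A$ has no zero row, this is an instance of Problem~\ref{pb}, with $g(p)=\min\{R(x)\mid Ax=p\}$ and $h$ the indicator function of the ball. For the KL, Jeffreys, Hellinger, and $\mathrm I_\alpha$ divergences, it can thus be solved by minimizing over $x$ and $y$ in turn.
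\end{example}

\subsection{Chi-square and R\'enyi divergences}
For $\alpha>1$, we have $u(t)=\alpha(t^{\alpha-1}-1)$. The first inequality in \eqref{e:mid} then holds with $\rho=1$ and any $t\neq1$, so the last assertion of Proposition~\ref{p:loop} applies.

\begin{corollary}
For the Chi-square divergence, and for every R\'enyi divergence of order $\alpha>1$, there exist two intersecting compact convex sets of probability vectors in $\RR^6$ for which alternating minimization generates positive sequences $(p_k)_k$ and $(q_k)_k$ with different limits.
\end{corollary}

The relative interiors of these sets consist of positive vectors, so the qualification condition of the splitting algorithms in \cite{ECP} is met. Those algorithms, which treat both arguments at once, thus solve instances on which alternation fails.

\section{Connection with quantum divergences}\label{s:quantum}
A \emph{quantum extension} of $\Phi$ is a function $D$, defined on pairs of positive definite matrices of any common size, such that:
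\begin{enumerate}
\item[(a)] in each size, $D$ is convex, positively homogeneous, and twice continuously differentiable;
\item[(b)] $D(WXW^*,WYW^*)=D(X,Y)$ for every unitary $W$;
\item[(c)] $D(X\oplus X',Y\oplus Y')=D(X,Y)+D(X',Y')$;
\item[(d)] $D=\Phi$ in size one.
\end{enumerate}
It is extended to singular matrices by lower semicontinuity. We say that $D$ is \emph{universally convergent} if, for all compact convex sets $C_1$ and $C_2$ of density matrices, every positive definite sequence generated by alternating minimization satisfies $D(X_k,Y_k)\to\min_{C_1\times C_2}D$.

If $X$ and $Y$ commute, then
\begin{equation}\label{e:commute}
\nabla_1D(X,Y)=u(XY^{-1}),\qquad\nabla_2D(X,Y)=v(XY^{-1}).
\end{equation}
Indeed, by (b) we may assume that $X$ and $Y$ are diagonal. The gradients are then invariant under conjugation by diagonal sign matrices, so they are diagonal, and their entries are given by (c) and (d).

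We denote by $\ln'_Y$ the derivative of the matrix logarithm at $Y$. It defines the Bogoliubov-Kubo-Mori metric. In an eigenbasis of $Y$, it multiplies the entry $(i,j)$ by the divided difference of $\ln$ at the eigenvalues $y_i$ and $y_j$.

\subsection{A necessary condition}

\begin{proposition}\label{p:bkm}
Let $D$ be a quantum extension of $\Phi$, let $\rho>0$, and let $J_Y$ be the Hessian of $D(\cdot,Y)$ at $\rho Y$. If
\begin{equation}\label{e:bkm}
J_Y=\varphi''(\rho)\,\ln'_Y
\end{equation}
fails for some positive definite $Y$, then $D$ is not universally convergent. If in addition $\rho=1$, convergence fails for two intersecting sets.
\end{proposition}
\begin{proof}
Suppose first that the matrix-valued differential form $J_Y(dY)$ has zero integral along every closed polygon of positive definite matrices. It then has a primitive $\Lambda$ with $\Lambda(I)=0$. By \eqref{e:commute}, $J_Y(Z)=\varphi''(\rho)Y^{-1}Z$ whenever $Z$ commutes with $Y$. Integrating along the segment from $I$ to $Y$ gives $\Lambda(Y)=\varphi''(\rho)\ln Y$. Hence \eqref{e:bkm} holds for every $Y$.

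Under our assumption, there is therefore a closed polygon along which $\Omega=\oint J_Y(dY)\neq0$. Positive definite matrices span the Hermitian ones. Reversing the orientation if necessary, we can thus find a positive definite $V$ such that $\scal{\Omega}{V}>0$.

Subdivide each side of the polygon into many equal parts, denote the successive points by $Y_1,\ldots,Y_T=Y_0$, and set $X_k=\rho Y_k$. By \eqref{e:commute}, $\overline H=v(\rho)I$ and, uniformly in $k$,
\begin{align*}
\nabla_1D(X_k,Y_{k-1})-u(\rho)I&=\nabla_1D(\rho Y_k,Y_{k-1})-\nabla_1D(\rho Y_{k-1},Y_{k-1})\\
&=\rho J_{Y_{k-1}}(Y_k-Y_{k-1})+o(1/T).
\end{align*}
It follows that $T(\overline G-u(\rho)I)\to\rho\Omega$. For $T$ large,
\[
\scal{\overline G}{\rho V}+\scal{\overline H}{V}>\big(\rho u(\rho)+v(\rho)\big)\tr V=D(\rho V,V),
\]
so the loop is obstructing at $(\rho V,V)$. We conclude by Proposition~\ref{p:loop}. Its states are block-diagonal density matrices, on which $\DD$ coincides with $D$ by (c) and (d).
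\end{proof}

Condition \eqref{e:bkm} can be tested in size two. Let $Y=\operatorname{diag}(t,1)$ with $t\neq1$, and let $X_\theta=\rho R_\theta YR_\theta^\top$, where $R_\theta$ is the rotation of angle $\theta$. The matrix $X_\theta-\rho Y$ has zero trace. Up to $O(\theta^2)$, it has zero diagonal and off-diagonal entries $\rho(t-1)\theta$. By \eqref{e:commute} and Taylor's formula, \eqref{e:bkm} implies that
\begin{equation}\label{e:test}
D(X_\theta,Y)-D(\rho Y,Y)=m(\rho)(t-1)(\ln t)\,\theta^2+o(\theta^2).
\end{equation}

\subsection{Petz divergences}
Let $\varphi$ be operator convex. Its Petz divergence \cite{Petz,HiaiMosonyi} is the quantum extension
\begin{equation}
D(X,Y)=\sum_{i,j}\Phi(x_i,y_j)\tr(P_iQ_j),
\end{equation}
where $X=\sum_ix_iP_i$ and $Y=\sum_jy_jQ_j$ are spectral decompositions. The KL generator gives the Umegaki relative entropy
\[
S(X,Y)=\tr X(\ln X-\ln Y)-\tr X+\tr Y.
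\]
We have $\nabla_1S(X,Y)=\ln X-\ln Y$ and $\scal{\nabla_2S(X,Y)}{Y}=\tr Y-\tr X$. By convexity and homogeneity, all positive definite matrices satisfy
\begin{equation}\label{e:sub}
\scal{\nabla_1S(X,Y)}{U}+\scal{\nabla_2S(X,Y)}{V}\le S(U,V).
\end{equation}

\begin{theorem}\label{t:petz}
A Petz divergence is universally convergent if and only if
\begin{equation}\label{e:ab}
D(X,Y)=aS(X,Y)+bS(Y,X)
\end{equation}
for some $a\ge0$ and $b\ge0$. In this case, if $Y_0\in C_2$ has smallest eigenvalue $\delta>0$, then
\begin{equation}\label{e:qrate}
(\forall k\ge1)\qquad\EE_k\le\frac{(a+b)\ln(1/\delta)+\EE_0+\frac a2(1+\ln k)}{k+1}.
\end{equation}
\end{theorem}
\begin{proof}
\emph{Necessity.} The left-hand side of \eqref{e:test} is $\big(\varphi(\rho t)+t\varphi(\rho/t)-(1+t)\varphi(\rho)\big)\sin^2\theta$. By Proposition~\ref{p:bkm}, universal convergence implies that, for all positive $\rho$ and $t$,
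\[
\varphi(\rho t)+t\varphi(\rho/t)-(1+t)\varphi(\rho)=m(\rho)(t-1)\ln t.
\]
Differentiating twice in $t$ and multiplying by $t^2$, we get
\[
m(\rho t)+t\,m(\rho/t)=(1+t)\,m(\rho).
\]
This identity is also satisfied by affine functions. Subtract from $m$ its chord on a compact interval. The zero set of the difference is closed, contains the endpoints, and contains the geometric mean of any two of its points. It therefore contains the whole interval. Hence $m(t)=at+b$, where $a\ge0$ and $b\ge0$ because $m>0$. This gives \eqref{e:ab}.

\emph{Sufficiency.} When $ab=0$, what follows is essentially the argument of \cite{CT84}. Let $(U,V)\in C_1\times C_2$ be positive definite, and write $X=X_k$, $Y=Y_{k-1}$, and $Y'=Y_k$. Set
\[
G=a\nabla_1S(X,Y)+b\nabla_2S(Y,X),\qquad H=a\nabla_2S(X,Y')+b\nabla_1S(Y',X).
\]
The optimality conditions and the unit traces give
\[
aS(X,Y)+bS(Y',X)=\scal{G}{X}+\scal{H}{Y'}\le\scal{G}{U}+\scal{H}{V}.
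\]
We apply \eqref{e:sub} at $(X,Y')$ to the pair $(U,V)$, and at $(Y,X)$ to the pair $(V,U)$. With $\zeta=S(X,Y')-S(X,Y)$, we obtain
\begin{equation}\label{e:q1}
D(X,Y')-a\zeta\le D(U,V)+\scal{aU+bV}{\ln Y'-\ln Y}.
\end{equation}

To bound $\zeta$, we apply \eqref{e:sub} at $(X,Y')$ to the pair $(X,e^{-\zeta}Y)$. Since $S(X,e^{-\zeta}Y)=S(X,Y')-1+e^{-\zeta}$, this yields $\scal{\nabla_2S(X,Y')}{Y}\le1-e^\zeta$. Using $\scal{H}{Y-Y'}\ge0$ and the convexity of $S(\cdot,X)$, we deduce that
\begin{align*}
\EE_{k-1}-\EE_k&\ge D(X,Y)-D(X,Y')-\scal{H}{Y-Y'}\\
&\ge a\big(-\zeta-\scal{\nabla_2S(X,Y')}{Y}\big)\ge a(e^\zeta-1-\zeta).
\end{align*}
If $\zeta\ge0$, the last quantity is at least $a\zeta^2/2$. Whatever the sign of $\zeta$, we thus have
\[
a\zeta\le k(\EE_{k-1}-\EE_k)+\frac a{2k}.
\]

We insert this bound in \eqref{e:q1} and sum from $1$ to $k$. The logarithms telescope to at most $(a+b)\ln(1/\delta)$. Since $C_1\times C_2$ contains a positive definite pair, we may let $D(U,V)$ tend to the minimum. This gives
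\[
\sum_{l=1}^k\EE_l\le(a+b)\ln(1/\delta)+\sum_{l=0}^{k-1}\EE_l-k\EE_k+\frac a2(1+\ln k),
\]
which is \eqref{e:qrate}.
\end{proof}

In particular, the Hellinger, Jensen-Shannon, and $\mathrm I_\alpha$ generators, which are admissible in the classical case, are not admissible for Petz divergences.

\subsection{Fidelity and R\'enyi divergences}
For $\alpha>0$, $\alpha\neq1$, and $z>0$, let
\[
D_{\alpha,z}(X,Y)=\frac{\alpha\tr X+(1-\alpha)\tr Y-\tr\big(Y^{\frac{1-\alpha}{2z}}X^{\frac\alpha z}Y^{\frac{1-\alpha}{2z}}\big)^z}{\alpha(1-\alpha)}.
\]
On density matrices, this is an increasing function of the $\alpha$-$z$ R\'enyi divergence \cite{AudenaertDatta}. It is a quantum extension, with $\kappa=1$, whenever it is jointly convex. According to \cite{Zhang}, this holds if $\alpha<1$ and $z\ge\max\{\alpha,1-\alpha\}$, and if $\alpha>1$ and $\max\{\alpha/2,\alpha-1\}\le z\le\alpha$. The family contains the Petz-R\'enyi divergences ($z=1$) and the sandwiched ones ($z=\alpha$). The choice $\alpha=z=1/2$ corresponds to the fidelity.

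Another standard family consists of the maximal divergences $\tr Y\varphi(Y^{-1/2}XY^{-1/2})$, with $\varphi$ operator convex \cite{HiaiMosonyi}. It includes the Belavkin-Staszewski relative entropy.

\begin{corollary}\label{c:fidelity}
For every jointly convex $D_{\alpha,z}$, and for every maximal divergence, there exist two intersecting compact convex sets of density matrices for which alternating minimization generates positive definite sequences with different limits.
\end{corollary}
\begin{proof}
It suffices to show that \eqref{e:test} fails for $\rho=1$ and some $t$. The matrix raised to the power $z$ in $D_{\alpha,z}(X_\theta,Y)$ has constant determinant, and its trace is
\[
t^{1/z}+1-(t^{\alpha/z}-1)(t^{(1-\alpha)/z}-1)\sin^2\theta.
\]
When two distinct eigenvalues $\lambda_1,\lambda_2$ vary with a fixed product, the derivative of $\lambda_1^z+\lambda_2^z$ with respect to their sum is $z(\lambda_1^z-\lambda_2^z)/(\lambda_1-\lambda_2)$. Hence
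\[
D_{\alpha,z}(X_\theta,Y)=(t-1)\,\frac{z(t^{\alpha/z}-1)(t^{(1-\alpha)/z}-1)}{\alpha(1-\alpha)(t^{1/z}-1)}\,\theta^2+o(\theta^2).
\]
As $t\to+\infty$, the fraction is equivalent to a nonzero multiple of a power of $t$, so it is not identically equal to $\ln t$.

For a maximal divergence, a second-order expansion of $\varphi$ at $1$ shows that the coefficient of $\theta^2$ is $\kappa(t-1)^2(t+1)/(2t)$. This differs from $\kappa(t-1)\ln t$.
\end{proof}

\begin{remark}
For $0<\alpha<1$, the limit $z\to+\infty$ does give a universally convergent extension of the $\mathrm I_\alpha$ divergence. This log-Euclidean divergence is
\[
D(X,Y)=\min_W\;\alpha S(W,X)+(1-\alpha)S(W,Y),
\]
where the minimum is attained at $W(X,Y)=\exp(\alpha\ln X+(1-\alpha)\ln Y)$. In the notation of the proof of Theorem~\ref{t:petz}, the gradients are $G=\alpha\nabla_2S(W(X,Y),X)$ and $H=(1-\alpha)\nabla_2S(W(X,Y'),Y')$. The optimality conditions and two applications of \eqref{e:sub} give
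\[
\alpha D(X,Y)+(1-\alpha)D(X,Y')\le D(U,V)+\alpha(1-\alpha)\scal{W(U,V)}{\ln Y'-\ln Y}.
\]
Since $D(X,Y)\ge D(X,Y')$ and $\tr W(U,V)\le1$, summation yields $\EE_k\le\alpha(1-\alpha)\ln(1/\delta)/k$.
\end{remark}

\section{Conclusion}\label{s:conclusion}
We have identified the exact scope of the Csisz\'ar-Tusn\'ady theorem among smooth $\varphi$-divergences and among Petz divergences. In the classical case, it holds when $t^2\varphi''(t)$ grows at a rate between those of the reverse KL and KL divergences, and it then comes with an $O(1/k)$ bound. In the Petz case, only the combinations of these two extremes remain. For the other divergences, a guarantee valid for all convex sets requires a different algorithm, such as those of \cite{ECP}.

The sets in our counterexamples are convex hulls of convergent sequences. We do not know whether positive sequences of alternating Chi-square minimizations can fail between two polytopes.

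\appendix
\section{Proof of Lemma \ref{l:compare}}\label{a:compare}
Let $f$ be a function on $\RPP$ whose second derivative is continuous, positive, and nonincreasing. We first show that, for $0<y\le x\le z$,
\begin{equation}\label{e:tri}
B_f(y,z)\le2B_f(x,z)+2B_f(y,x)\qquad\text{and}\qquad B_f(y,x)\le B_f(x,y).
\end{equation}
We have $B_f(y,x)=\int_y^x(\tau-y)f''(\tau)\,d\tau$ and $B_f(x,y)=\int_y^x(x-\tau)f''(\tau)\,d\tau$. The second inequality follows since $f''$ is nonincreasing. For the first one, the reflection $\tau\mapsto2x-\tau$ gives
\begin{align*}
B_f(y,z)-2B_f(x,z)&=B_f(y,x)+\int_x^z(2x-y-\tau)f''(\tau)\,d\tau\\
&\le B_f(y,x)+\int_x^{2x-y}(2x-y-\tau)f''(\tau)\,d\tau\le2B_f(y,x).
\end{align*}
Under \eqref{C}, both $\varphi''$ and $\chi''$ are nonincreasing, so \eqref{e:tri} applies to $\varphi$ and to $\chi$. All the terms on the right-hand side of \eqref{e:compare} are nonnegative. We consider two cases.

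\medskip\noindent\emph{Case $s\ge\rho$.} Let $r^-=p/q^-$, let $\hat r$ be the projection of $r^-$ onto $[\rho,s]$, and set $\hat q=p/\hat r$. Applying \eqref{e:tri} to $\chi$ with $(y,x,z)=(1/s,1/\hat r,1/\rho)$, and using \eqref{e:breg}, we get
\[
\tfrac12\Delta_\rho(p,q)\le\Gamma_\rho(p,\hat q)+\Psi_\rho(p,\hat q)+\Delta_s(p,\hat q).
\]
We bound the three terms in turn.
\begin{itemize}
\item Since $\rho\le\hat r\le s$, Lemma~\ref{l:split}(iii) gives $\Gamma_\rho(p,\hat q)\le\Gamma_\rho(p,q)$.
\item If $r^-<\rho$, then $\hat r=\rho$ and the second term is zero. Otherwise $\rho\le\hat r\le r^-$. In both cases, $\Psi_\rho(p,\hat q)\le\Psi_\rho^+(p,q^-)$.
\item If $r^-\ge s$, then $\hat q=q$ and the third term is zero. Otherwise $q\le\hat q\le q^-$, and $\Delta_s(p,\cdot)$ is nondecreasing on $[q,+\infty[$. In both cases, $\Delta_s(p,\hat q)\le\Delta_s(p,q^-)$.
\end{itemize}

\noindent\emph{Case $s<\rho$.} Let $\hat r$ be the projection of $r^+$ onto $[s,\rho]$, and set $\hat p=\hat rq$. Applying \eqref{e:tri} to $\varphi$ with $(y,x,z)=(s,\hat r,\rho)$, we get
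\[
\tfrac12\Delta_\rho(p,q)\le\Gamma_\rho(\hat p,q)+\Psi_\rho(\hat p,q)+qB_\varphi(s,\hat r).
\]
\begin{itemize}
\item Since $s\le\hat r\le\rho$, Lemma~\ref{l:split}(iii) gives $\Gamma_\rho(\hat p,q)\le\Gamma_\rho(p,q)$.
\item If $r^+\ge\rho$, the second term is zero. Otherwise $r^+\le\hat r\le\rho$. In both cases, $\Psi_\rho(\hat p,q)\le\Psi^-_\rho(p^+,q)$.
\item If $r^+\le s$, the third term is zero. Otherwise $s\le\hat r\le r^+$. In both cases, $qB_\varphi(s,\hat r)\le qB_\varphi(s,r^+)=\Delta_{r^+}(p,q)$.
\end{itemize}
This proves \eqref{e:compare}.\qed

\section{Proof of Proposition \ref{p:loop}}\label{a:loop}
The four scalar components will follow an ordinary sequence of alternating projections between two parabolic arcs. The remaining components will carry the $T$ shifts of the loop, with a very small and geometrically decaying amplitude. The curvature of the arcs makes the prescribed points the true minimizers, while \eqref{e:obstruct} leaves room for a better pair.

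\paragraph{Setting.} By continuity, we can fix $\lambda\in\left]0,1\right[$ so close to $1$ that
\[
\overline G_\lambda=\frac1T\sum_{k=1}^T\nabla_1d(\lambda X_k,Y_{k-1}),\qquad a=\scal{\overline G_\lambda}{U},\qquad b=\scal{\overline H}{V}
\]
satisfy $a+b>d(U,V)$. We regard $\RR^4$ as a subspace of $\RR^4\times E^T$, and we set
\[
\mathbf e=(1,-1,0,0),\qquad\mathbf f=(0,0,1,-1),\qquad\mathbf o=(\tfrac12,\tfrac12,0,0).
\]
For $Z=(Z^j)_{1\le j\le T}\in E^T$, the element $[Z]=\big(-(\sum_j\tr Z^j)\,\mathbf o,\,Z\big)$ has total trace zero. Let $\widehat U=[(U/T,\ldots,U/T)]$ and $\widehat V=[(V/T,\ldots,V/T)]$.

For $\beta\in\left]0,1\right[$ and $\sigma=(1+\beta)/(1-\beta)$, define
\begin{gather*}
p_\infty=\tfrac14(1,1,1+\beta,1-\beta),\qquad q_\infty=\tfrac14(1,1,1-\beta,1+\beta),\\
N_1=u(\sigma)-u(1/\sigma)>0,\qquad N_2=v(1/\sigma)-v(\sigma)>0.
\end{gather*}
Let $\DD_\infty>0$ be the $\varphi$-divergence between these two vectors of $\RR^4$.

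\paragraph{A better pair.} We claim that $\beta$, $\delta>0$, and real numbers $\alpha_1,\alpha_2$ can be chosen so that
\[
p^\circ=p_\infty+\delta\widehat U+\alpha_1\mathbf f,\qquad q^\circ=q_\infty+\delta\widehat V-\alpha_2\mathbf f
\]
are positive states and
\begin{equation}\label{e:better}
\delta a+\alpha_1N_1>0,\qquad\delta b+\alpha_2N_2>0,\qquad\DD(p^\circ,q^\circ)<\DD_\infty.
\end{equation}

In the general case, take $\beta=1/2$ and $\eta=(a+b-d(U,V))/3>0$, and set $\alpha_1=\delta(\eta-a)/N_1$ and $\alpha_2=\delta(\eta-b)/N_2$. The first two quantities in \eqref{e:better} are equal to $\delta\eta$. Since $u(1)=v(1)=0$ and $d$ is homogeneous, we have, as $\delta\to0$,
\[
\DD(p^\circ,q^\circ)=\DD_\infty+\delta d(U,V)+\alpha_1N_1+\alpha_2N_2+o(\delta)=\DD_\infty-\delta\eta+o(\delta).
\]
Any sufficiently small $\delta$ is therefore suitable.

If $U=V$ and $d(U,U)=0$, we make a different choice, for which $p^\circ=q^\circ$. This equality means that $\alpha_1+\alpha_2=-\beta/2$. It is compatible with the first two inequalities in \eqref{e:better} provided that
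\[
\delta\,(a/N_1+b/N_2)>\beta/2.
\]
Take $\delta=\beta^{3/2}$ and let $\beta\to0$. Both $N_1$ and $N_2$ are equivalent to $4\kappa\beta$, and $a+b>0$. The left-hand side is thus equivalent to $\sqrt\beta\,(a+b)/(4\kappa)$, and the inequality holds for small $\beta$. The resulting $\alpha_1$ and $\alpha_2$ are $O(\sqrt\beta)$, so $p^\circ$ is a positive state. Finally, $\DD(p^\circ,p^\circ)=0<\DD_\infty$.

From now on, $\beta$, $\delta$, $\alpha_1$, and $\alpha_2$ are fixed.

\paragraph{The trajectory.} Set $\mu=\lambda^{1/4}$ and $A_i=4\kappa(1-\mu)/(\mu N_i)$ for $i\in\{1,2\}$. For $\varepsilon>0$, let $x_k=\varepsilon\mu^{2k-1}$ and $y_k=\varepsilon\mu^{2k}$, and define
\begin{align*}
p_k&=p_\infty+x_k\mathbf e+A_1x_k^2\,\mathbf f+\varepsilon^3\lambda^k\big[(X_{k+j})_{1\le j\le T}\big]&&(k\ge1),\\
q_k&=q_\infty+y_k\mathbf e-A_2y_k^2\,\mathbf f+\varepsilon^3\lambda^k\big[(Y_{k+j})_{1\le j\le T}\big]&&(k\ge0).
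\end{align*}
For small $\varepsilon$, these are positive states. They converge to $p_\infty$ and $q_\infty$, and $\DD(p_k,q_k)\to\DD_\infty$ by homogeneity of $d$. Note that
\begin{equation}\label{e:small}
\varepsilon^3\lambda^k=\varepsilon y_k^2=\varepsilon\mu^2x_k^2.
\end{equation}
The sets
\[
C_1=\conv\big(\{p_k\}_{1\le k\le\infty}\cup\{p^\circ\}\big),\qquad C_2=\conv\big(\{q_k\}_{0\le k\le\infty}\cup\{q^\circ\}\big)
\]
are convex hulls of compact sets in finite dimension, and are therefore compact.

\paragraph{The gradients.} Below, $o(1)$ denotes a quantity that tends to $0$ with $\varepsilon$, uniformly in all the indices. For $k\ge1$, let $G_k=\nabla_1\DD(p_k,q_{k-1})$ and $H_k=\nabla_2\DD(p_k,q_k)$. Their $j$-th components in $E$ are $\nabla_1d(\lambda X_{k+j},Y_{k+j-1})$ and $\nabla_2d(X_{k+j},Y_{k+j})$. These take finitely many values, and their means over $j$ are $\overline G_\lambda$ and $\overline H$ for every $k$. In particular, $G_k$ and $H_k$ are bounded uniformly in $k$ and in small $\varepsilon$.

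Since $y_{k-1}=x_k/\mu$, the ratios of the first two components of $p_k$ and $q_{k-1}$ are $1\mp4(\mu^{-1}-1)x_k+O(x_k^2)$. Since $x_k=y_k/\mu$, the corresponding ratios for $p_k$ and $q_k$ are $1\pm4(\mu^{-1}-1)y_k+O(y_k^2)$. Using $u'(1)=\kappa$ and $v'(1)=-\kappa$, we obtain
\begin{align*}
\scal{G_k}{\mathbf e}&=-(2A_1N_1+o(1))\,x_k,&\scal{G_k}{\mathbf f}&=N_1+o(1),&\scal{G_k}{\widehat U}&=a+o(1),\\
\scal{H_k}{\mathbf e}&=-(2A_2N_2+o(1))\,y_k,&\scal{H_k}{-\mathbf f}&=N_2+o(1),&\scal{H_k}{\widehat V}&=b+o(1).
\end{align*}

\paragraph{Optimality of each step.} Let $l\in\{1,2,\ldots,\infty\}$ with $l\neq k$, set $x_\infty=0$, and let $M=\max\{x_k,x_l\}$. Then $|x_l-x_k|\ge(1-\mu^2)M$. By \eqref{e:small}, the bracketed terms contribute $O(\varepsilon M^2)$ to $\scal{G_k}{p_l-p_k}$. Hence
\begin{align*}
\scal{G_k}{p_l-p_k}&=A_1N_1\big(-2x_k(x_l-x_k)+x_l^2-x_k^2\big)+o(1)M^2\\
&=A_1N_1(x_l-x_k)^2+o(1)M^2\ \ge\ \big(A_1N_1(1-\mu^2)^2+o(1)\big)M^2.
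\end{align*}
In addition,
\[
\scal{G_k}{p^\circ-p_k}=\delta a+\alpha_1N_1+o(1).
\]
By \eqref{e:better}, we can fix $\varepsilon$ so small that all these quantities are positive. Then $p_k$ is the unique minimizer of the linear form $\scal{G_k}{\cdot}$ on $C_1$. By convexity,
\[
\big(\forall p\in C_1\setminus\{p_k\}\big)\qquad\DD(p,q_{k-1})\ge\DD(p_k,q_{k-1})+\scal{G_k}{p-p_k}>\DD(p_k,q_{k-1}).
\]
The same computation, with $H_k$, $y_k$, $A_2$, $N_2$, and $l\in\{0,1,\ldots,\infty\}$, shows that $q_k$ is the unique minimizer of $\DD(p_k,\cdot)$ on $C_2$ once $\varepsilon$ is small enough.

Thus $(p_k,q_k)_{k\ge1}$ is the sequence generated from $q_0$, and
\[
\lim_{k\to+\infty}\DD(p_k,q_k)=\DD_\infty>\DD(p^\circ,q^\circ)\ge\min_{C_1\times C_2}\DD.
\]
In the second choice of the better pair, $p^\circ=q^\circ$ belongs to $C_1\cap C_2$.

Finally, for $k=1$ we have $M=x_1$, so the lower bounds above are uniform over the points that generate $C_1$, other than $p_1$. They persist when $G_1$ is slightly perturbed. Every initial state close to $q_0$ therefore leads to $p_1$, and hence to the same sequence.\qed

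\end{document}
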